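\documentclass[aps,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Critical sharpness of POVMs for the quantum violation of Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumari and Pan showed that unsharp two-outcome POVMs violate a modified CHSH inequality, whose local bound is lowered by an assumption on the response functions. We ask how unsharp the POVMs can be when no such assumption is made and the dimension and number of settings are free. We construct Bell inequalities that are violated whenever the sharpness $\eta$ and bias $\alpha$ satisfy $|\alpha|+\sqrt2\,\eta>1$. For unbiased POVMs this gives a violation for every $\eta>1/\sqrt2$, whereas CHSH needs $\eta>0.84$ and Grothendieck's inequality rules out every correlation inequality for $\eta\le0.749$. Explicit local models show that our condition is also necessary if $|\alpha|\ge0.23$, and they fix the critical sharpness to within $4.2\%$ otherwise. With the response functions of Kumari and Pan, a violation occurs for every bias and every nonzero sharpness. It survives when the range of those functions is widened by any factor below $\sqrt2$.
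\end{abstract}
\maketitle

\section{Introduction}

By Bell's theorem, some predictions of quantum mechanics (QM) have no local explanation \cite{bell}. The usual test is the inequality of Clauser, Horne, Shimony and Holt (CHSH) \cite{chsh}, whose violation disappears when the measurements become unsharp. It is natural to ask how much unsharpness is needed to remove the violation of every Bell inequality.

We first recall the setting. Alice and Bob choose settings $i,j$ and obtain outcomes $a,b=\pm1$. A local ontological model explains their statistics as
\begin{equation}
p(a,b|i,j)=\int_\Lambda \mu(\lambda|\rho)\,\xi(a|i,\lambda)\,\xi(b|j,\lambda)\,d\lambda ,
\end{equation}
where $\lambda$ is the ontic state and the response functions $\xi$ are probabilities. The mean response $\overline a_i(\lambda)=\sum_a a\,\xi(a|i,\lambda)$ may be any number in $[-1,1]$. In QM we take the POVMs
\begin{equation}\label{povm}
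\Pi^\pm_{A_i}=\frac{\I\pm(\alpha_A\I+\eta_AA_i)}{2},\qquad
\Pi^\pm_{B_j}=\frac{\I\pm(\alpha_B\I+\eta_BB_j)}{2},
\end{equation}
where $A_i$ and $B_j$ are observables with eigenvalues $\pm1$ in any finite dimension. The sharpness $\eta>0$ and bias $\alpha$ of each party obey $|\alpha|+\eta\le1$. We drop the subscripts when the two parties have equal parameters, or when a formula applies to each party. We say that given parameters \emph{allow a violation} if some state and some finite sets of observables give statistics with no local model.

Kumari and Pan \cite{kp}, building on Spekkens \cite{spekkens}, required the response function of a POVM to be the same combination of projector responses as in its spectral representation. This amounts to
\begin{equation}\label{rule}
|\overline a_i(\lambda)-\alpha|\le\eta ,
\end{equation}
and it lowers the CHSH bound from $2$ to $2(|\alpha|+\eta)^2$. For unbiased spin POVMs the lowered bound is violated at every sharpness. For biased ones, their maximally entangled example violates it when $|\alpha|<(\sqrt2-1)\eta/2$. These violations refute only the models that obey Eq.~(\ref{rule}).

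Without Eq.~(\ref{rule}), unbiased POVMs violate CHSH only for $\eta>2^{-1/4}\approx0.841$. Hall and Cheng \cite{hall} treat more general qubit POVMs in that inequality. With more settings and higher dimension, unbiased POVMs can violate a correlation inequality exactly when $\eta_A\eta_B>1/K_G$, where $K_G$ is Grothendieck's constant \cite{tsirelson,agt}. The bounds on $K_G$ have recently been improved \cite{saha,hjm}, but Krivine's bound $K_G<1.7823$ \cite{krivine} already closes this route for $\eta\le0.749$. Ac\'{\i}n, Gisin and Toner \cite{agt} pointed out that such an analysis omits the inequalities with marginal terms. To our knowledge no violation below $K_G^{-1/2}$ was known. For other noise models, there are inequalities that tolerate arbitrary detector loss \cite{massar}, also together with some noise \cite{laplante}, and large violations in which one party has two outcomes \cite{py}. These works do not determine a critical sharpness.

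In this work we show that the marginals lower the threshold. Put
\begin{equation}
\omega=\sqrt{(1-|\alpha|)^2-\eta^2}
\end{equation}
for each party. We prove, with unrestricted response functions, that the POVMs (\ref{povm}) allow a violation whenever
\begin{equation}\label{main}
\eta_A\eta_B>\omega_A\omega_B .
\end{equation}
For equal parameters this is $|\alpha|+\sqrt2\,\eta>1$. We prove that the latter condition is also necessary for $|\alpha|\ge0.23$, and that it is nearly so for smaller bias.

Our inequality uses the bases of the Khot--Vishnoi game \cite{kv,brsw}. They are combined with the long-code method of Ref.~\cite{kkmo} (see Ref.~\cite{ms} for a quantum version) and the replacement argument of Ref.~\cite{moo}. The new step is to test a correlation so negative that quantum probabilities cannot take it, but which any local model would have to reproduce with almost nonnegative weights. Our local models combine the power-series method of Krivine \cite{krivine} and of Regev and Toner \cite{rt} with Gaussian thresholds that preserve the marginals, as in Ref.~\cite{ragtan}.

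\section{Local bound and quantum violation for unsharp measurements}

Relabelling the outcomes, we may take $\alpha\ge0$. If $P$ is the projector onto the eigenvalue $-1$ of the observable, then
\begin{equation}\label{click}
\Pi^-=d\,\I+\eta P,\qquad d=\frac{1-|\alpha|-\eta}{2},\qquad \omega=2\sqrt{d(d+\eta)} .
\end{equation}

Let $n$ be a power of two, and let $H\subset\{\pm1\}^n$ be the set of rows of the Sylvester--Hadamard matrix. It is a group of $n$ mutually orthogonal vectors under the entrywise product. A setting of either party is a coset of $H$ in $\{\pm1\}^n$ together with a subset of that coset. For $z\in\{\pm1\}^n$ and $x\in\{0,1\}^H$, we write $[z,x]$ for the coset $zH$ with the subset $\{zh:x_h=1\}$.

Fix $\theta,q_A,q_B\in(0,1)$. Choose $z$ uniformly, and obtain $z'$ by flipping each entry of $z$ independently with probability $(1-\theta)/2$. Independently of these, choose independent bits $x_h$ and $y_h$, $h\in H$, with means $q_A$ and $q_B$. Put
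\begin{equation}
X_h=\frac{x_h-q_A}{\sqrt{q_A(1-q_A)}},\qquad Y_h=\frac{y_h-q_B}{\sqrt{q_B(1-q_B)}} .
\end{equation}
Our Bell expression is the finite sum
\begin{equation}\label{bell}
\langle\B_n\rangle=\E\Big[\prod_{h\in H}(1-\theta X_hY_h)\;p\big(-,-\,\big|\,[z',x],[z,y]\big)\Big].
\end{equation}
Every local model satisfies
\begin{equation}\label{local}
\langle\B_n\rangle_\lambda\ge-\delta_n,\qquad \delta_n=Cn^{-\gamma},
\end{equation}
where $C,\gamma>0$ depend only on $\theta,q_A,q_B$. The derivation is given in Appendix~\ref{A}.

In QM, let the parties share $|\Phi\rangle=n^{-1/2}\sum_k|kk\rangle$, and put $|z\rangle=n^{-1/2}\sum_kz_k|k\rangle$. The vectors $|zh\rangle$, $h\in H$, form a real orthonormal basis. For the setting $[z,x]$, use Eq.~(\ref{click}) with $P=\sum_hx_h|zh\rangle\langle zh|$. With
\begin{equation}
c=d+\eta q,\qquad w=\eta\sqrt{q(1-q)},
\end{equation}
the Born rule gives
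\begin{equation}
p\big(-,-\,\big|\,[z',x],[z,y]\big)=\frac1n\sum_{h,k\in H}\langle z'h|zk\rangle^2\,(c_A+w_AX_h)(c_B+w_BY_k).
\end{equation}
The product in Eq.~(\ref{bell}) equals $\sum_{S\subseteq H}(-\theta)^{|S|}X^SY^S$, where the monomials $X^S=\prod_{h\in S}X_h$ are orthonormal, and likewise $Y^S$. Averaging over $x$ and $y$ therefore replaces the last two factors by $c_Ac_B-\theta w_Aw_B\delta_{hk}$. Since $\langle z'h|zh\rangle=\langle z'|z\rangle$ has mean $\theta$, we get
\begin{equation}\label{quantum}
\langle\B_n\rangle_Q=c_Ac_B-\theta w_Aw_B\,\E\langle z'|z\rangle^2\le c_Ac_B-\theta^3w_Aw_B .
\end{equation}
The amount by which QM falls below the local bound is thus
\begin{equation}\label{delta}
\Delta=-\delta_n-\langle\B_n\rangle_Q\ge\theta^3w_Aw_B-c_Ac_B-\delta_n .
\end{equation}
If $d>0$, the choice $q=d/(2d+\eta)$ gives $w/c=\eta/\omega$. If $d=0$, then $\omega=0$ and $w/c\to\infty$ as $q\to0$. So under Eq.~(\ref{main}) we can fix $q_A,q_B$ with $w_Aw_B>c_Ac_B$. Taking $\theta$ close to $1$ and then $n$ large gives $\Delta>0$. This proves that Eq.~(\ref{main}) is sufficient for a violation.

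\subsection{For unbiased POVM}

For $\alpha_A=\alpha_B=0$, Eq.~(\ref{main}) becomes
\begin{equation}\label{circle}
\eta_A^2+\eta_B^2>1 .
\end{equation}
For equal sharpness $\eta<1$ we have $q=(1-\eta)/2$, and Eq.~(\ref{delta}) reads
\begin{equation}
\Delta\ge\frac{1-\eta^2}{4}\big[(1+\theta^3)\eta^2-1\big]-\delta_n .
\end{equation}
Every $\eta>1/\sqrt2$ therefore allows a violation. This is strictly below the threshold $K_G^{-1/2}>0.749$ of all correlation inequalities. The difference is larger when Bob measures sharply. Then \emph{every} $\eta_A>0$ allows a violation, while correlation inequalities need $\eta_A>1/K_G>0.56$.

In the other direction, Appendix~\ref{B} shows that Eq.~(\ref{circle}) is necessary as well as sufficient if $\min(\eta_A,\eta_B)\le0.317$. For equal sharpness, Appendix~\ref{C} gives a local model for all states and observables if
\begin{equation}\label{etastar}
\eta\le\eta_*=\sqrt{\frac2\pi\,\mathrm{arcsinh}\frac\pi4}\approx0.6776 .
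\end{equation}

\subsection{For biased POVM}

Let both parties have the same $\alpha$ and $\eta$. By Eq.~(\ref{main}), a violation is allowed if
\begin{equation}\label{line}
|\alpha|+\sqrt2\,\eta>1 .
\end{equation}
Appendix~\ref{B} gives a local model for all states and observables whenever Eq.~(\ref{line}) fails and $\eta\le0.545$. Hence \emph{for $\eta\le0.545$, a violation is allowed if and only if Eq.~(\ref{line}) holds.}

Let $\eta_c(\alpha)$ be the supremum of the $\eta$ that allow no violation. Since $0.77/\sqrt2<0.545$, we obtain the exact value
\begin{equation}\label{exact}
\eta_c(\alpha)=\frac{1-|\alpha|}{\sqrt2}\qquad\text{for } 0.23\le|\alpha|<1 .
\end{equation}
For any $\alpha$, the biased POVM can be simulated by announcing $\sgn\alpha$ with probability $|\alpha|$, and otherwise performing the unbiased POVM of sharpness $\eta/(1-|\alpha|)$. Such local processing preserves locality, so Eq.~(\ref{etastar}) gives
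\begin{equation}\label{window}
\eta_*\,(1-|\alpha|)\le\eta_c(\alpha)\le\frac{1-|\alpha|}{\sqrt2}\qquad\text{for all }|\alpha|<1 .
\end{equation}

The POVM (\ref{click}) describes a detector that monitors $P$, with dark-count probability $d$ and signal $\eta$. In these terms Eq.~(\ref{line}) is
\begin{equation}
\eta/d>2(1+\sqrt2).
\end{equation}
However weak such detectors are, they can reveal nonlocality exactly when their signal exceeds the dark counts by this factor.

\subsection{For restricted response functions}

We now return to the models of Ref.~\cite{kp}, but weaken Eq.~(\ref{rule}) for both parties to
\begin{equation}\label{wide}
|\overline a_i(\lambda)-\alpha|\le\kappa\eta,\qquad\kappa\ge1 .
\end{equation}
Suppose that such a model reproduces the statistics of the POVMs (\ref{povm}). The numbers $(\overline a_i-\alpha)/(\kappa\eta)$ lie in $[-1,1]$. Together with Bob's, they form an ordinary local model for the unbiased POVMs of sharpness $1/\kappa$. By Eq.~(\ref{circle}), this is impossible for suitable states and observables if $\kappa<\sqrt2$.

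The restricted models are therefore refuted for \emph{every} bias and every $\eta>0$, and the spectral rule need not hold exactly. The same rescaling applied to CHSH already removes the restriction on $\alpha$ with two qubits, but it reaches only $\kappa<2^{1/4}$.

\subsection{For models with communication}

Equation (\ref{main}) is an exact boundary for all parameter values if the model may use a bounded amount of communication.

Suppose first that it holds. In a protocol with shared randomness and at most $k$ bits, fix the randomness. Then $p(-,-|i,j)$ is a sum, over at most $2^k$ transcripts, of products $f(i)g(j)$ with $0\le f,g\le1$. Appendix~\ref{A} applies to each product, so $\langle\B_n\rangle\ge-2^k\delta_n$. The bound (\ref{quantum}) is a negative constant, and hence exact simulation needs $k\ge\gamma\log_2n-O(1)$.

If Eq.~(\ref{main}) fails, two bits suffice in every dimension, as shown at the end of Appendix~\ref{B}. For comparison, two bits always reproduce the correlators without the marginals \cite{rt}, and no finite number reproduces sharp binary measurements on two ququarts \cite{gois}. Our statement allows the dimension to grow, and it locates the noise level at which the cost becomes bounded.

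\section{Summary and Discussion}

We have shown that two-outcome POVMs violate a Bell inequality whenever $|\alpha|+\sqrt2\,\eta>1$, with no assumption on the response functions. For unbiased POVMs this passes the limit that Grothendieck's constant sets on correlation inequalities. For $|\alpha|\ge0.23$ no state, dimension or Bell inequality can do better. Under the assumption of Kumari and Pan, even in a weakened form, the violation extends to all biases.

Two limitations remain. Our inequalities need a large dimension $n$ and $4^n/n$ settings, so they do not improve the threshold for qubits. Also, for $|\alpha|<0.23$ we have not closed the interval (\ref{window}), whose ends differ by less than $4.2\%$. We expect the upper end to be the true value. By the simulation used for Eq.~(\ref{window}), a local model at the single point $\alpha=0$, $\eta=1/\sqrt2$ would prove this.

\appendix

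\section{Local bound of the Bell expression}\label{A}

For a function $f$ of independent variables, $T_\theta f$ denotes its average when each variable is kept with probability $\theta$ and resampled otherwise. On two-point spaces, $T_\theta$ multiplies each orthonormal monomial of degree $k$ by $\theta^k$. We use two hypercontractive inequalities \cite[Ch.~10]{od}.
\begin{enumerate}
\item[(H1)] On a product of finite probability spaces whose atoms all have probability at least $b$, one has $\|T_\tau f\|_r\le\|f\|_2$ for $r>2$ and $0\le\tau\le(r-1)^{-1/2}b^{1/2-1/r}$.
\item[(H2)] On $\{\pm1\}^n$ with the uniform measure, $\|T_\theta f\|_t\le\|f\|_{1+\theta^2(t-1)}$ for $t\ge1$.
\end{enumerate}
Take $b=\min\{q_A,1-q_A,q_B,1-q_B\}$. Fix $r\in(2,3]$ so close to $2$ that (H1) holds with $\tau=\sqrt\theta$.

It is enough to consider one ontic state. Put
\begin{equation}
f_z(x)=\xi(-|[z,x],\lambda),\qquad F_z=\E_{z'|z}f_{z'}
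\end{equation}
for Alice, and $g_z(y)=\xi(-|[z,y],\lambda)$ for Bob. All three functions take values in $[0,1]$. For $f=\sum_S\hat f(S)X^S$, define
\begin{equation}
Q_f(u)=\sum_S\theta^{|S|}\hat f(S)\,u^S,\qquad I_h(f)=\sum_{S\ni h}\theta^{|S|}\hat f(S)^2 .
\end{equation}
Let $\Psi(s)=\max(-s,0)^r$. Averaging Eq.~(\ref{bell}) over $x$ and $z'$, and then using $0\le g_z\le1$ and Jensen's inequality, gives
\begin{equation}\label{A1}
\langle\B_n\rangle_\lambda=\E_{z,y}\big[Q_{F_z}(-Y)\,g_z(y)\big]\ge-\big(\E_{z,y}\Psi(Q_{F_z}(-Y))\big)^{1/r}.
\end{equation}

\emph{Replacing $X$ by $-Y$.} Fix $F=F_z$. Since $Q_F(X)=T_\theta F\ge0$, we have $\E\Psi(Q_F(X))=0$. Replace $X_h$ by $-Y_h$, one coordinate at a time. At the step for $h$, write $Q_F=M+u_hD$, where $M$ and $D$ do not depend on $u_h$. The function $\Psi''$ is H\"older continuous with exponent $r-2$ and constant $r(r-1)$. Taylor's formula then gives
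\begin{equation}
\big|\Psi(M+u_hD)-\Psi(M)-\Psi'(M)u_hD-\tfrac12\Psi''(M)u_h^2D^2\big|\le|u_hD|^r .
\end{equation}
Both $X_h$ and $-Y_h$ have mean $0$ and variance $1$, so the three polynomial terms have the same expectation before and after the step. For either choice of $u_h$,
\begin{equation}
u_hD=T_{\sqrt\theta}\sum_{S\ni h}\theta^{|S|/2}\hat F(S)u^S ,
\end{equation}
and (H1) gives $\E|u_hD|^r\le I_h(F)^{r/2}$. Summing over the steps,
\begin{equation}\label{A2}
\E_y\Psi(Q_F(-Y))\le2\sum_{h\in H}I_h(F)^{r/2}.
\end{equation}

\emph{Bounding the influences.} Let $J(z)=I_1(f_z)$, where $1$ is the identity of $H$. The labels $[zh,x]$ and $[z,\tilde x]$, with $\tilde x_k=x_{kh}$, name the same setting. Hence $I_h(f_z)=J(zh)$. By Parseval's identity, $0\le J\le1$ and
\begin{equation}
\sum_{h\in H}J(zh)=\sum_S|S|\,\theta^{|S|}\hat f_z(S)^2\le\frac1{1-\theta},
\qquad\text{so}\qquad \E J\le\frac1{(1-\theta)n}.
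\end{equation}
Each $I_h$ is a convex function of its argument, so
\begin{equation}
I_h(F_z)\le\E_{z'|z}J(z'h)=(T_\theta J)(zh),
\end{equation}
where $T_\theta$ now acts on $\{\pm1\}^n$. Put $s=1+\theta^2(r/2-1)$. Using (H2) and $J^s\le J$,
\begin{equation}\label{A3}
\E_z\sum_hI_h(F_z)^{r/2}\le n\|T_\theta J\|_{r/2}^{r/2}\le n\|J\|_s^{r/2}\le n\big[(1-\theta)n\big]^{-r/(2s)} .
\end{equation}
Equations (\ref{A1}), (\ref{A2}) and (\ref{A3}) give Eq.~(\ref{local}) with
\begin{equation}
C=2^{1/r}(1-\theta)^{-1/(2s)},\qquad\gamma=\frac1{2s}-\frac1r .
\end{equation}
Finally, $\gamma>0$ because $2s=2+\theta^2(r-2)<r$.

\section{Local model up to the critical sharpness}\label{B}

\emph{Vector form of the statistics.} Let $|\psi\rangle$ purify the shared state. Put
\begin{equation}
m_i=\alpha_A+\eta_A\langle A_i\rangle,\qquad \bu_i=\eta_A(A_i-\langle A_i\rangle)|\psi\rangle ,
\end{equation}
and define $m'_j,\bv_j$ for Bob in the same way. We regard the vectors as real, using the real part of the inner product. The statistics are fixed by
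\begin{equation}\label{stat}
\langle a\rangle=m_i,\qquad\langle b\rangle=m'_j,\qquad\langle ab\rangle=m_im'_j+\bu_i\cdot\bv_j .
\end{equation}
We have $(m_i-\alpha_A)^2+\|\bu_i\|^2=\eta_A^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|m_i|+\frac{\omega_A}{\eta_A}\|\bu_i\|\le|\alpha_A|+\sqrt{\eta_A^2+\omega_A^2}=1,\qquad\|\bu_i\|\le\eta_A ,
\end{equation}
and likewise for Bob.

\emph{Gaussian thresholds.} Let $\overline\Phi(t)$ be the probability that a standard normal variable exceeds $t$. Take $t,t'\ge0$ with
\begin{equation}\label{tt}
(1+2t^2)(1+2t'^2)\ge3 ,
\end{equation}
and put $p=\overline\Phi(t)$, $p'=\overline\Phi(t')$. We claim that, for any finite set of unit vectors, there are jointly distributed $\{0,1\}$-valued variables $U(\hat u)$ and $V(\hat v)$ with
\begin{equation}\label{UV}
\E U(\hat u)=p,\qquad\E V(\hat v)=p',\qquad\E\,U(\hat u)V(\hat v)=pp'(1-\hat u\cdot\hat v).
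\end{equation}

For standard normal $Z,Z'$ with correlation $x$, let
\begin{equation}
R(x)=1-\frac{\Pr[Z>t,\ Z'<-t']}{pp'} .
\end{equation}
This function is continuous on $[-1,1]$, with $R(0)=0$ and $R(1)=1$. The derivative of the probability with respect to $x$ is minus the joint density at $(t,-t')$. Hence $R'=1/(C_0\sqrt G)$ for a constant $C_0>0$, where $W=2tt'x+(t^2+t'^2)x^2$ and
\begin{equation}
G(x)=(1-x^2)\,e^{W/(1-x^2)}=1-x^2+W+\sum_{k\ge2}\frac{W^k}{k!\,(1-x^2)^{k-1}} .
\end{equation}
The coefficient of $x^2$ in $G$ is $t^2+t'^2+2t^2t'^2-1$, which is nonnegative by Eq.~(\ref{tt}). All other Taylor coefficients are nonnegative by inspection.

The inverse $\Gamma=R^{-1}$ is real analytic on $[0,1)$ and satisfies
\begin{equation}
\Gamma''=\tfrac12C_0^2\,G'(\Gamma),\qquad\Gamma(0)=0,\qquad\Gamma'(0)=C_0 .
\end{equation}
By induction on the order, $\Gamma(s)=\sum_k\Gamma_ks^k$ has all $\Gamma_k\ge0$. A series with nonnegative coefficients is singular at the positive end of its interval of convergence (Pringsheim's theorem). So the series converges to $\Gamma$ on $[0,1)$, and $\sum_k\Gamma_k=1$. It therefore maps $(-1,1)$ into itself, and $R(\Gamma(s))=s$ extends to $[-1,1]$ by analyticity and continuity.

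The kernel $\Gamma(\hat u\cdot\hat v)=\sum_k\Gamma_k\,\hat u^{\otimes k}\cdot\hat v^{\otimes k}$ is positive semidefinite with unit diagonal. Let $Z_{\hat u}$ be centred Gaussian variables with this covariance. The indicators $U(\hat u)$ of $Z_{\hat u}>t$ and $V(\hat v)$ of $Z_{\hat v}<-t'$ satisfy Eq.~(\ref{UV}).

\emph{The model.} Suppose that the statistics have the form (\ref{stat}), with $\bu_i=\sigma_i\hat u_i$ and $\bv_j=\sigma'_j\hat v_j$, where
\begin{equation}\label{trap}
0\le\sigma_i\le\min(2p,\,1-|m_i|),\qquad0\le\sigma'_j\le\min(2p',\,1-|m'_j|).
\end{equation}
The ontic state is the family of variables $U,V$ for the vectors $\pm\hat u_i,\pm\hat v_j$. Alice draws a private sign $e$ with $(1-\sigma_i)\E e=m_i$, and Bob draws $e'$ with $(1-\sigma'_j)\E e'=m'_j$. They answer with mean responses
\begin{equation}
e\Big(1-\frac{\sigma_i}{p}\,U(e\hat u_i)\Big),\qquad
e'\Big(1-\frac{\sigma'_j}{p'}\,V(-e'\hat v_j)\Big).
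\end{equation}
By Eq.~(\ref{trap}) the signs exist and the responses lie in $[-1,1]$. Given $e$ and $e'$, Eq.~(\ref{UV}) shows that the means are $e(1-\sigma_i)$ and $e'(1-\sigma'_j)$, and that the covariance is $\sigma_i\sigma'_j\,\hat u_i\cdot\hat v_j$. Averaging over the independent signs gives Eq.~(\ref{stat}).

\emph{Equal parameters.} If $|\alpha|+\sqrt2\,\eta\le1$, then $\omega\ge\eta$. Equation (\ref{cs}) gives $\sigma_i\le\min(\eta,1-|m_i|)$, and the same holds for Bob. Take $t^2=t'^2=(\sqrt3-1)/2$, which satisfies Eq.~(\ref{tt}) and gives $2p=2p'=0.5451\ldots$. Then Eq.~(\ref{trap}) holds for $\eta\le0.545$.

\emph{Unequal parameters.} Suppose that $\eta_A\eta_B\le\omega_A\omega_B$. Multiply Alice's vectors by $\omega_A/\eta_A$ and Bob's by $\eta_A/\omega_A\le\omega_B/\eta_B$. This leaves Eq.~(\ref{stat}) unchanged, and Eq.~(\ref{cs}) gives
\begin{equation}\label{resc}
\sigma_i\le1-|m_i|,\qquad\sigma'_j\le\min(\eta_A\eta_B/\omega_A,\ 1-|m'_j|).
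\end{equation}
For unbiased POVMs the hypothesis says $\eta_B\le\omega_A$, so $\sigma'_j\le\eta_A$. Take $t=0$ and $t'=1$, which give $2p=1$ and $2p'=0.3173\ldots$. Then Eq.~(\ref{trap}) holds for $\eta_A\le0.317$. The case $\eta_B\le0.317$ follows by exchanging the parties.

\emph{Two bits of communication.} Regev and Toner \cite[Theorem~1.1]{rt} give a protocol with shared randomness and two bits of communication. For any unit vectors $\hat u,\hat v$, it produces uniformly distributed signs $S,S'$ with $\E SS'=\hat u\cdot\hat v$. Whenever Eq.~(\ref{main}) fails, Eq.~(\ref{resc}) shows that $m_i+\sigma_iS$ and $m'_j+\sigma'_jS'$ are valid mean responses. They reproduce Eq.~(\ref{stat}).

\section{Local model for unbiased POVMs of equal sharpness}\label{C}

Let $\alpha=0$, $\eta\le\eta_*$ and $\beta=\pi/2$, so that $\sinh(\beta\eta^2)\le\pi/4$. In the notation of Appendix~\ref{B}, the vectors $\mathbf x_i=(m_i,\bu_i)$ and $\mathbf y_j=(m'_j,\bv_j)$ have length $\eta$, and $\langle ab\rangle=\mathbf x_i\cdot\mathbf y_j$. Define
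\begin{equation}
\varphi(m)=\frac{\sin\beta m-\beta m/\sqrt2}{\sqrt{1-\pi/4}},\qquad
\chi(m)=\frac{\sqrt\beta\,\big(m-\sin(\beta m)/\sqrt2\big)}{\sqrt{1-\pi/4}} .
\end{equation}
Expanding the products gives
\begin{equation}\label{hyp}
\varphi(m)\varphi(m')-\chi(m)\chi(m')=\sin\beta m\,\sin\beta m'-\beta mm' .
\end{equation}
The function $\varphi$ is odd. On $[0,1/\sqrt2]$ it is concave and nonnegative, with its maximum at $m=1/2$. Hence $2\varphi(m)^2\le1-\pi/4$ for $|m|\le\eta$.

With $s_k=\sqrt{\beta^{2k+1}/(2k+1)!}$, put
\begin{align}
\mathbf a_i&=\big(\sin\beta m_i,\ \chi(m_i),\ \varphi(m_i),\ \sqrt\beta\,\bu_i\big)\oplus\bigoplus_{k\ge1}s_k\,\mathbf x_i^{\otimes(2k+1)},\\
\mathbf b_j&=\big(\sin\beta m'_j,\ \chi(m'_j),\ -\varphi(m'_j),\ \sqrt\beta\,\bv_j\big)\oplus\bigoplus_{k\ge1}(-1)^ks_k\,\mathbf y_j^{\otimes(2k+1)} .
\end{align}
By Eq.~(\ref{hyp}),
\begin{equation}
\mathbf a_i\cdot\mathbf b_j=\sin(\beta\,\mathbf x_i\cdot\mathbf y_j),\qquad
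\|\mathbf a_i\|^2=2\varphi(m_i)^2+\sinh(\beta\eta^2)\le1 ,
\end{equation}
and likewise $\|\mathbf b_j\|\le1$. Complete these vectors to unit length along new, mutually orthogonal directions. Let $\mathbf e$ be the first coordinate vector, and let the ontic state be a standard Gaussian vector $\mathbf g$ in the span of all these vectors. The parties answer
\begin{equation}
a=\sgn(\mathbf g\cdot\mathbf e)\sgn(\mathbf g\cdot\mathbf a_i),\qquad
b=\sgn(\mathbf g\cdot\mathbf e)\sgn(\mathbf g\cdot\mathbf b_j).
\end{equation}
For unit vectors, $\E\sgn(\mathbf g\cdot\mathbf a)\sgn(\mathbf g\cdot\mathbf b)=\frac2\pi\arcsin(\mathbf a\cdot\mathbf b)$. This gives $\langle a\rangle=m_i$, $\langle b\rangle=m'_j$ and $\langle ab\rangle=\mathbf x_i\cdot\mathbf y_j$, which proves the claim made in Eq.~(\ref{etastar}).

\end{document}
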